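\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Dt}{\partial_t}
\newcommand{\Nx}{\partial_x}
\newcommand{\Dx}{\partial_x^2}
\newcommand{\eb}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Two RDA equations without an inertial manifold]{Inertial manifolds for 1D reaction-diffusion-advection systems: two equations suffice for non-existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kostianko and Zelik proved that a scalar reaction-diffusion-advection equation on the circle has an inertial manifold and that a system of eight such equations may have none. We close this gap. We construct a smooth, autonomous, spatially homogeneous system of two real equations whose attractor contains two trajectories approaching each other like $e^{-\gamma t^3}$ and lies in no finite-dimensional Lipschitz submanifold. Thus inertial manifolds exist for all nonlinearities only in the scalar case. We also show that, for four equations, the attractor may have infinite Assouad dimension and admit no finite-dimensional embedding with a prescribed modulus of continuity better than H\"older. In particular, log-Lipschitz Ma\~n\'e projections may fail to exist for this class of PDEs.
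\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the finite-dimensional reduction for reaction-diffusion-advection (RDA) systems
\begin{equation}\label{main}
\Dt u-\Dx u+u+f(u)\Nx u+g(u)=0,\qquad x\in\R/2\pi\mathbb Z .
\end{equation}
Here $u=(u_1,\dots,u_m)$ is real, and the matrix $f$ and the vector $g$ are of class $C_0^\infty$. Such a system generates a dissipative semigroup in $\Phi:=H^1_{per}(-\pi,\pi)$ and has a global attractor $\cA$, see \cite[Section 3]{KZ2}. The attractor contains every solution that is bounded in $\Phi$ as $t\to-\infty$.

An inertial manifold (IM) is an invariant, exponentially attracting, finite-dimensional Lipschitz submanifold of $\Phi$ containing $\cA$, see \cite{FST}. As in \cite{KZ2}, a Lipschitz submanifold is locally a Lipschitz graph over the range of a bounded projector $\mathcal P$ of finite rank. So near each of its points it satisfies
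\begin{equation}\label{graph}
\|u-v\|_\Phi\le L\|\mathcal P(u-v)\|_\Phi .
\end{equation}
A weaker form of reduction, studied by Romanov \cite{R00}, is a Lipschitz inertial form. This is a bi-Lipschitz embedding of $\cA$ in a Euclidean space which takes the trajectories to solutions of an ODE with a Lipschitz vector field.

The advection term in \eqref{main} is critical for the classical spectral gap condition, which holds only for small nonlinearities. Kostianko and Zelik removed this restriction for systems with Dirichlet or Neumann conditions in \cite{KZ1}. In the periodic case they found two different answers \cite[Theorems 1.1 and 1.2]{KZ2}. For $m=1$ an IM always exists, after a change of variables and a cut-off away from the attractor. For $m=8$ there is a system with two trajectories on $\cA$ at distance $O(e^{-\gamma t^3})$, and hence without an IM.

The positive result has since been extended. Kukavica \cite{Kuk} constructed IMs for general scalar equations $u_t-u_{xx}+f(x,u,u_x)=0$. Romanov \cite{R21} obtained Lipschitz inertial forms for systems whose advection matrices are diagonal, or commute and are symmetric, or commute and have distinct real eigenvalues. We know of no counterexample with fewer than eight equations. Our first main result settles all the remaining values of $m$.

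\begin{theorem}\label{Th1}
For every $m\ge2$ there are $f,g\in C_0^\infty$ such that the attractor of \eqref{main} contains two trajectories $u^1$, $u^2$ with
\begin{equation}\label{rate}
\|u^1(t)-u^2(t)\|_\Phi=\exp\Big(-\frac{t^3}{3\pi^2}+O(t^2)\Big),\qquad t\to+\infty .
\end{equation}
This attractor lies in no finite-dimensional Lipschitz submanifold of $\Phi$ and has no Lipschitz inertial form. In particular, the system has no IM.
\end{theorem}

The conclusion concerns only the dynamics on $\cA$, so no modification of the equation away from $\cA$ can restore the IM. Together with \cite[Theorem 1.1]{KZ2}, it shows that IMs exist for all systems \eqref{main} of a given size if and only if $m=1$.

A H\"older reduction is always available. Indeed, $\cA$ has finite box-counting dimension and is bounded in every $H^s$. Hence, for each $\alpha<1$, it admits a linear embedding in some $\R^L$ with $\alpha$-H\"older inverse \cite{HK,FR}. Eden, Kalantarov and Zelik \cite{EKZ} showed that log-Lipschitz embeddings may fail to exist for abstract parabolic equations with non-local nonlinearities. The same was expected for RDA systems in the last remark of \cite[Section 5]{KZ2}. Our second main result confirms this and shows that no modulus of continuity beyond the H\"older scale can be guaranteed, even for nonlinear embeddings.

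\begin{theorem}\label{Th2}
Let $\omega:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\omega(s)=O(s^\alpha)$ as $s\to0$ for every $\alpha<1$. Then there is a system \eqref{main} with $m=4$ whose attractor has infinite Assouad dimension and admits no map $I:\cA\to\R^L$ satisfying
\begin{equation}\label{biomega}
|I(u)-I(v)|\le C\omega(\|u-v\|_\Phi),\qquad \|u-v\|_\Phi\le C\omega(|I(u)-I(v)|)
\end{equation}
for all $u,v\in\cA$, whatever $L$ and $C$ are.
\end{theorem}

For example, the choice $\omega(s)=s\exp\sqrt{\log(1/s)}$ for small $s$ excludes bi-Lipschitz embeddings and log-Lipschitz embeddings with all exponents at once.

We now describe the proof of Theorem \ref{Th1}. The example in \cite{KZ2} is a skew product: four components generate space-time periodic coefficients, and four more solve a linear system with these coefficients. With two components, the same unknown has to do both jobs. We use a solution $U$ whose image at time $t$ is a small loop, of radius about $t^{-4}$, travelling along a spiral in the plane. Different turns of the spiral visit disjoint regions, so the nonlinearity can be adjusted on each turn separately. The adjustments vanish on $U$ and push the difference between $U$ and a second solution to higher and higher Fourier modes.

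There are two obstacles. First, the loop passes through each point twice, so the adjustments cannot be prescribed freely as functions of $(t,x)$. We show that one of the two passages contributes only an oscillatory integral. Second, the adjustments live on shrinking scales, and their sum is smooth only if their amplitudes decay faster than any power of $t$. We obtain this decay by making the unperturbed equation a complex Burgers equation wherever two decay rates cross.

Several ingredients come from earlier work. Shifting the spectrum by an imaginary advection term is the idea of \cite{KZ2}. Passing from one Fourier mode to the next, by inserting and removing a mode while it is negligible, goes back to the counterexamples to unique continuation of Pli\'s \cite{Plis} and Meshkov \cite{Mesh}; see \cite{KLP} for a recent parabolic version with complex drift on $\mathbb T^2$. In Theorem \ref{Th2} we follow \cite{EKZ} in placing small perturbations along a curve that is contracted super-exponentially.

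Section \ref{s2} constructs the solution $U$. Section \ref{s3} treats the linear problem along $U$ and introduces the adjustments, which we call control terms. Theorem \ref{Th1} is proved in Section \ref{s4} and Theorem \ref{Th2} in Section \ref{s5}. Section \ref{s6} contains some remarks and an open question.

\section{Two equations: an auxiliary trajectory}\label{s2}

It is convenient to write our systems as
\begin{equation}\label{eqF}
\Dt u=\Dx u+F(u,\Nx u),
\end{equation}
where $F(w,p)$ is smooth and is affine in $p$ over $\R$. We call such $F$ \emph{admissible}. Replacing $F$ by $-w+\vartheta(w)(F+w)$, with a cut-off function $\vartheta$, gives a system of the form \eqref{main} and preserves all solutions with values in $\{\vartheta=1\}$. So only the values of $F$ for $w$ in a bounded set matter.

We identify $\R^2$ with $\C$. The $L^2$-norm $\|\cdot\|$ is normalized by $\|e^{ikx}\|=1$, the Fourier coefficients of $u$ are denoted by $u_k$, $P_N$ is the projector onto the modes $|k|\le N$, and $Q_N=1-P_N$.

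In Sections \ref{s2}--\ref{s4} we choose, in this order, a small $\eta$, a large $t_0$, a small $\eb$ and a small $\delta$, and we put $N=\lceil t_0\rceil$. The constants $C,c>0$ and those in $O(\cdot)$ and $\asymp$ do not depend on these parameters unless this is indicated.

Write $w=re^{i\theta}$ and $d=\frac32-r$. Fix a smooth $2\pi$-periodic function $\chi\ge0$, $\chi\not\equiv0$, supported in $|\theta-\frac\pi2|<\frac1{10}$ modulo $2\pi$. For $1\le r\le2$ set
\begin{equation}\label{F0}
F_0(w,p)=\big(w-i+3i\chi(\theta)d\big)p+iw+\chi(\theta)d^2e^{i\theta}.
\end{equation}
For $r<1$, let $F_0$ be the convex combination of \eqref{F0} and $(N^2+1+i)w$ with weights $\vartheta_0(r)$ and $1-\vartheta_0(r)$. Here $\vartheta_0$ is smooth, vanishes near $0$, lies in $[0,1)$ for $r<1$ and equals $1$ for $r\ge1$.

Equation \eqref{eqF} with $F=F_0$ has a spatially constant solution
\[
a(t)=r(t)e^{it},\qquad \frac1{d(t)}=4+\int_0^t\chi(s)\,ds\quad(t\ge0).
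\]
The radius $r(t)$ is non-decreasing and increases strictly over each full turn. It tends to $0$ as $t\to-\infty$, and $d(t)\asymp1/t$ as $t\to+\infty$. So $a$ is an injective spiral from the origin to the circle $r=\frac32$, and
\begin{equation}\label{lanes}
r(t+2\pi)-r(t)\ge ct^{-2},\qquad t\ge1 .
\end{equation}

The first lemma provides solutions that are bounded for negative times.

\begin{lemma}\label{Lgraph}
There is a $C^1$-map $h$ from a neighbourhood of $a(t_0)$ in $P_N\Phi$ to $Q_N\Phi$, with $h(a(t_0))=0$ and $h'(a(t_0))=0$, with the following property. Each point $\xi+h(\xi)$ is the value at $t_0$ of a solution of \eqref{eqF}, $F=F_0$, on $(-\infty,t_0]$. This solution tends to $a$ in $\Phi$, uniformly on $(-\infty,t_0]$, as $\xi\to a(t_0)$.
\end{lemma}

\begin{proof}
Choose $t_*<0$ so that $a(t_*)$ is interior to the disc where $F_0=(N^2+1+i)w$. All modes $|k|\le N$ are unstable there. Hence, for small $\xi_*\in P_N\Phi$, the solution with $u(t_*)=a(t_*)+\xi_*$ extends backwards and satisfies $\|u(t)-a(t)\|_\Phi\le\|\xi_*\|_\Phi$ for $t\le t_*$.

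The map $S:\xi_*\mapsto u(t_0)$ is of class $C^1$. The linearization along $a$ has coefficients independent of $x$, so $S'(0)$ is an automorphism of the real space $P_N\Phi$. By the inverse function theorem we may take $h=Q_NS\circ(P_NS)^{-1}$.
\end{proof}

For $t\ge t_0$ the deviation $Z=u-a$ satisfies
\begin{equation}\label{eqZ}
\Dt Z=\Dx Z+\beta(t)\Nx Z+b(t)Z+q(t)\bar Z+\mathcal N(t,Z).
\end{equation}
Here $\beta=a-i+3i\chi d$, and $b$, $q$ are the $w$- and $\bar w$-derivatives of $F_0(w,0)$ at $a(t)$. Thus
\[
b=i+O(1/t),\qquad \Ree b=-\chi d+O(t^{-2}),\qquad q=O(1/t).
\]
The remainder vanishes at $Z=0$ and, for small $Z$ and $Z'$,
\[
\|\mathcal N(Z)-\mathcal N(Z')\|\le C(\|Z\|_\Phi+\|Z'\|_\Phi)\|Z-Z'\|_\Phi .
\]
The diagonal part of \eqref{eqZ} has the solutions $E_k(t)e^{ikx}$, where
\[
E_k(t)=\exp\int_{t_0}^t(-k^2+ik\beta+b)\,ds .
\]
Their decay rates $\lambda_k=-(\log|E_k|)'$ are
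\begin{equation}\label{lambda}
\lambda_k=k(k-1)+k\kappa(t)-\Ree b(t),\qquad \kappa=r\sin t+3\chi d .
\end{equation}
Note that $\kappa-\frac32\sin t$ and its derivative are $O(1/t)$.

The integrals $\int_s^tr\sin t'\,dt'$ are bounded because $r$ is monotone, and $(\log d)'=-\chi d$. Therefore, for $t\ge s\ge t_0$,
\begin{equation}\label{Ek}
\Big|\frac{E_1(t)}{E_1(s)}\Big|\asymp\Big(\frac st\Big)^4,\qquad
\Big|\frac{E_k(t)}{E_k(s)}\Big|\le Ce^{-k^2(t-s)/4}\quad(k\ne0,1).
\end{equation}
For the second bound we use $k(k-1)\ge k^2/2$, together with $|\kappa|\le2$ if $|k|\ge16$, and with $|\int_s^t\kappa|\le C+C(t-s)/t_0$ otherwise.

\begin{lemma}\label{LU}
For large $t_0$ and small $\eb$, equation \eqref{eqF} with $F=F_0$ has a solution $U=a+Z$ on $\R$ with the following properties. The point $U(t_0)$ lies on the graph of $h$, the solution on $(-\infty,t_0]$ is the one given by Lemma \ref{Lgraph}, and
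\begin{equation}\label{U1}
|Z_1(t)|\asymp\eb t^{-4},\qquad \|Z(t)-Z_1(t)e^{ix}\|_\Phi\le C\eb t^{-9/2},\qquad t\ge t_0 .
\end{equation}
Moreover, for $t\ge t_0+\frac1{10}$ and all $j,j'$,
\begin{equation}\label{U2}
|\Dt^j\Nx^{j'}Z|\le C_{j,j'}\eb t^{-4},\qquad |\Nx(Z-Z_1e^{ix})|\le C\eb t^{-17/4}.
\end{equation}
\end{lemma}

\begin{proof}
We solve \eqref{eqZ} by a contraction argument in a ball of radius $C\eb$ for the norm
\[
\sup_{t\ge t_0}\big(t^4|Z_1(t)|+t^{9/2}\|Z(t)-Z_1(t)e^{ix}\|_\Phi\big).
\]
For $k\ne0$ we use the equations
\[
Z_k(t)=E_k(t)Z_k(t_0)+\int_{t_0}^t\frac{E_k(t)}{E_k(s)}\big(q\overline{Z_{-k}}+\mathcal N_k\big)\,ds .
\]
On the right-hand side we insert $\eb t_0^{-4}$ for $Z_1(t_0)$, zero for the other modes $0<|k|\le N$, and the coefficients of $h(a(t_0)+P_NZ(t_0))$ for $|k|>N$.

For the mean value we use $Z_0(t)=-\int_t^\infty\Xi(t,s)\mathcal N_0(s)\,ds$, where $\Xi$ is the propagator of the linearization of the ODE $\theta'=1$, $d'=-\chi(\theta)d^2$ along $a$. This ODE is solved by $1/d(t)=1/d(s)+\int_{\theta(s)}^{\theta(s)+t-s}\chi$. Differentiating with respect to $d(s)$ and $\theta(s)$ gives $|\Xi(t,s)|\le C(s/t)^2$ for $s\ge t$.

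By \eqref{Ek}, the propagator of the modes $k\ne0,1$ has norm at most $C(t-s)^{-1/2}e^{-(t-s)/8}$ from $L^2$ to $\Phi$. For $Z$ of unit norm, the term with $q$ is $O(s^{-11/2})$ in the first mode and $O(s^{-5})$ in the others. It therefore defines a linear operator of norm $O(t_0^{-1/2})$. On our ball $\|\mathcal N(s)\|=O(\eb^2s^{-8})$, and the terms with $\mathcal N$ have Lipschitz constant $O(\eb)$. The term with $h$ has Lipschitz constant tending to zero with $\eb$, because $h'(a(t_0))=0$. All these terms vanish at $Z=0$.

Hence there is a fixed point, and it differs from $\eb t_0^{-4}E_1e^{ix}$ by $O(\eb t_0^{-1/2})$ in our norm. This proves \eqref{U1}, and Lemma \ref{Lgraph} extends $U$ backwards.

Since $U$ is bounded in $\Phi$, all its derivatives are bounded for $t\ge t_0+\frac1{20}$. So $Z$ solves a linear parabolic system whose coefficients have bounded derivatives, and interior regularity gives the first bound in \eqref{U2}. The second follows by interpolation between $H^1$ and $H^2$.
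\end{proof}

\section{Two equations: the linear problem and the control terms}\label{s3}

We first prescribe the Fourier mode that is to carry the difference of our two solutions at time $t$. Put
\[
T_j=\frac\pi2+j\pi,\qquad k_j=\begin{cases}j,& j\text{ even},\\ 1-j,& j\text{ odd},\end{cases}\qquad n(t)=k_j\ \text{ for }t\in(T_{j-1},T_j],
\]
and take $t_0=T_{j_0}$ with $j_0$ large. Then $|n(t)|=t/\pi+O(1)$. Define
\begin{equation}\label{mu}
\mu(t)=\delta\exp\Big(-\int_{t_0}^t\lambda_{n(s)}(s)\,ds\Big),\qquad R_k(t)=\frac{|E_k(t)|}{\mu(t)} .
\end{equation}
By \eqref{lambda},
\begin{equation}\label{logR}
(\log R_k)'=\lambda_n-\lambda_k=(n-k)(n+k-1+\kappa),\qquad n=n(t).
\end{equation}
At $t=T_j$ we have $\lambda_{k_j}-\lambda_{k_{j+1}}=2j\big((-1)^j\kappa-1\big)>0$. So the function \eqref{logR} jumps downwards at every $T_j$.

Let $\cT$ be the set of \emph{crossing times}, that is, of $\tau>t_0$ with $\kappa(\tau)\in\{-1,0,1\}$. There are three of them in each interval $(T_{j-1},T_j)$, within $O(1/\tau)$ of the corresponding points for $\frac32\sin t$. For $\tau\in\cT$ we write
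\[
n=n(\tau),\qquad n'=1-n-\kappa(\tau),\qquad\text{so that}\quad |n-n'|\asymp\tau .
\]
Put $l=\frac1{10}$. The interval $[\tau-2l,\tau+2l]$ contains no other crossing time and no $T_j$, and it is at distance at least $l$ from the support of $\chi$. On it $|\kappa(t)-\kappa(\tau)|\le\frac12$ and $|\kappa'|\ge c$, and $\kappa'$ has the sign of $n$. Hence \eqref{logR} gives, for $0<|t-\tau|\le2l$,
\begin{equation}\label{cross}
\frac{(\log R_{n'})'(t)}{t-\tau}\ge c\tau,\qquad |(\log R_k)'(t)|\ge c\tau\quad(k\ne n,n').
\end{equation}
In particular, $R_{n'}$ has a strict local minimum at $\tau$.

Fix $k$. The finitely many $\tau\in\cT$ with $n'=k$ cut $[t_0,\infty)$ into intervals, which we call \emph{$k$-cells}. Inside a cell, the sign of \eqref{logR} can change only at the points $T_j$, and only downwards. So $R_k$ is first non-decreasing and then non-increasing on each cell. On the unbounded cell it is increasing, since $\lambda_{n(t)}\to\infty$.

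The \emph{anchor} of a bounded cell is the last point of the cell at which $R_k$ is maximal; it is one of the $T_j$, $j\ge j_0$. The anchor of the unbounded cell is $+\infty$. For $|k|>N$ the first cell has anchor $t_0$.

\begin{lemma}\label{LG}
Let $t$ belong to a $k$-cell and let $s$ lie between $t$ and the anchor. Then $R_k(t)/R_k(s)\le Ce^{-2|t-s|}$ and
\begin{equation}\label{G1}
\Big(1+\frac{|k|}t\Big)\frac{R_k(t)}{R_k(s)}\le C\big(1+t^{-1}|t-s|^{-1/2}\big)e^{-|t-s|}.
\end{equation}
If, in addition, $t=\tau\in\cT$, $k=n'$ and $|s-\tau|\ge l$, then
\begin{equation}\label{G2}
R_{n'}(\tau)/R_{n'}(s)\le Ce^{-c\tau}e^{-|s-\tau|}.
\end{equation}
\end{lemma}

\begin{proof}
Since $R_k$ is monotone between $t$ and $s$, the ratio equals $\exp(-\int|\lambda_n-\lambda_k|)$, with the integral taken over this interval. By \eqref{logR}, the integrand is at least $4$ unless $\big||k|-|n|\big|\le3$. The exceptional times form a set whose measure is bounded uniformly in $k$. This gives the first bound.

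If $|k|\le\max(s,t)$, then $|k|/t\le1+|t-s|$ and \eqref{G1} follows. Otherwise the integrand is at least $k^2/2$, and \eqref{G1} follows again. For \eqref{G2}, use \eqref{cross} between $\tau$ and $\tau\pm l$, and the first bound on the rest of the interval.
\end{proof}

Let $\cX$ be the Banach space of $\Phi$-valued functions on $[t_0,\infty)$ that are continuous except for jumps at crossing times and have finite norm
\[
\|D\|_\cX=\sup_{t\ge t_0}\|D\|_t,\qquad \|D\|_t:=\frac{\|D(t)\|+t^{-1}\|\Nx D(t)\|}{\mu(t)} .
\]
Define the Green operator by
\[
(\mathcal GH)_k(t)=\int_{t_*}^t\frac{E_k(t)}{E_k(s)}H_k(s)\,ds,
\]
where $t_*$ is the anchor of the $k$-cell containing $t$. By \eqref{G1} and the Minkowski inequality,
\begin{equation}\label{G3}
\|\mathcal GH\|_t\le C\int_{t_0}^\infty\big(1+t^{-1}|t-s|^{-1/2}\big)e^{-|t-s|}\frac{\|H(s)\|}{\mu(s)}\,ds .
\end{equation}

For $j>j_0$ let $I_j$ be the $k_j$-cell containing $(T_{j-1},T_j)$. Its anchor is $T_j$. Since $k_j+k_{j+1}-1=-(-1)^j$, it ends at the first crossing time after $T_j$. It begins at the last crossing time before $T_{j-1}$, or at $t_0$ if $j=j_0+1$. Our approximate solution is
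\begin{equation}\label{D0}
D^0(t,x)=\sum_{j>j_0}\mathbf 1_{I_j}(t)\,\mu(T_j)\frac{E_{k_j}(t)}{E_{k_j}(T_j)}e^{ik_jx}.
\end{equation}
It satisfies $\|D^0\|_\cX\le C$ and $|D^0_{n(t)}(t)|=\mu(t)$. Near $\tau\in\cT$ it contains at most the modes $n$ and $n'$, and by \eqref{G2}
\begin{equation}\label{D0small}
|D^0_{n'}(t)|\le Ce^{-c\tau}\mu(t),\qquad |t-\tau|\le2\tau^{-2}.
\end{equation}

Both $D^0$ and $\mathcal GH$ may jump in the mode $n'$ at time $\tau$. The next lemma provides one control term for each jump.

\begin{lemma}\label{LW}
For each $\tau\in\cT$ there is an admissible $\Psi_\tau(w,p)$, vanishing for $w$ outside a compact set $W_\tau$, with the following properties.

1. The sets $W_\tau$ are pairwise disjoint. Their distance from $a((-\infty,t_0])$ is bounded below uniformly in $\tau$ and in small $\eb$. If $t\ge t_0$ and some $w\in W_\tau$ satisfies $|w-U(t,x)|\le\eb t^{-4}$, then $|t-\tau|\le2\tau^{-2}$.

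2. $\Psi_\tau(U,\Nx U)\equiv0$. The coefficients of the affine map $p\mapsto\Psi_\tau(w,p)$ have $C^j$-norms at most $C_{j,\eb}\tau^{5j+1}$.

3. The linearization $L_\tau$ of $u\mapsto\Psi_\tau(u,\Nx u)$ at $U(t)$ satisfies $\|L_\tau D\|\le C\tau\|D\|_\Phi$. The number
\[
\Gamma_\tau:=\int_{|t-\tau|\le2\tau^{-2}}\frac{E_{n'}(\tau)}{E_{n'}(t)}\big(L_\tau(D^0_n(t)e^{inx})\big)_{n'}\,dt
\]
satisfies $|\Gamma_\tau|\ge c\mu(\tau)$.
\end{lemma}

\begin{proof}
\emph{Step 1. The sets $W_\tau$.} Write $Z_1(\tau)=\rho e^{i(\tau-x_\tau)}$, so that $\rho\asymp\eb\tau^{-4}$. Introduce coordinates $(y_1,y_2)$ near $a(\tau)$ by
\[
w=(r(\tau)+\rho y_2)\,e^{i(\tau+\tau^{-2}y_1)},
\]
and let $W_\tau=\{|y_1|\le1,\ |y_2|\le\frac12\}$.

Suppose that $w\in W_\tau$, $t\ge t_0$ and $|w-a(t)|\le C\eb t^{-4}$. Comparing arguments, we see that $t$ is within $\tau^{-2}+C\eb t^{-4}$ of $\tau+2\pi j$ for some integer $j$. Then $r(t)=r(\tau+2\pi j)$, because $\chi$ vanishes near these times. Comparing moduli gives $|r(\tau+2\pi j)-r(\tau)|\le C\eb\min(t,\tau)^{-4}$. By \eqref{lanes} this forces $j=0$, and so $|t-\tau|\le2\tau^{-2}$. The same comparison shows that the $W_\tau$ are disjoint.

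All the $W_\tau$ lie within $C\eb$ of $a([t_0+l,\infty))$. The closure of this set is disjoint from the closure of $a((-\infty,t_0])$. This proves part 1.

\emph{Step 2. The two sheets.} Put $\sigma=\tau^2(t-\tau)$. For $|\sigma|\le2$, Lemma \ref{LU} gives
\[
U=e^{it}\big(r(\tau)+\rho\,[e^{i(x-x_\tau)}+O(\tau^{-1/4})]\big).
\]
The error is estimated in $C^1$ with respect to $(\sigma,x)$, and all derivatives of the bracket are bounded. So, in the coordinates $(y_1,y_2)$, the map $(\sigma,x)\mapsto U$ has bounded derivatives and is $C^1$-close to $(\sigma,\cos(x-x_\tau))$.

Consequently each $w\in W_\tau$ has exactly two preimages $(\sigma_\pm(w),x_\pm(w))$. As functions of $(y_1,y_2)$ they are $C^1$-close to $(y_1,x_\tau\pm\arccos y_2)$ and have bounded derivatives of all orders. Let $p_\pm(w)$ be the values of $\Nx U$ at these preimages. Then
\[
p_\pm=\rho e^{i\tau}\Big(iy_2\mp\sqrt{1-y_2^2}+O(\tau^{-1/4})\Big).
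\]
Hence $\nu:=(p_--p_+)/|p_--p_+|$ is well defined, and $\nu$ and $p_\pm/\rho$ have bounded derivatives in $(y_1,y_2)$.

Fix a smooth $\psi\ge0$, $\psi\not\equiv0$, supported in $(-1,1)\times(-\frac12,\frac12)$, and set
\begin{equation}\label{Psi}
\Psi_\tau(w,p)=\tau\,\psi(y_1,y_2)\,e^{i(n'-n)x_+(w)}\,\nu(w)\Imm\big(\overline{\nu(w)}\,(p-p_+(w))\big).
\end{equation}
The last factor vanishes for $p=p_+$ and for $p=p_-$, so $\Psi_\tau(U,\Nx U)\equiv0$. Each derivative in $w$ costs at most a factor $C\tau/\rho\le C_\eb\tau^5$. This proves part 2.

\emph{Step 3. The linearization.} Only the last factor in \eqref{Psi} has to be differentiated, since it vanishes on $U$. The $w$-derivatives of $\nu$ and $p_+$ are $O(1/\rho)$ and $O(1)$, while $\Nx U-p_+=O(\rho)$. Therefore
\[
L_\tau D=\tau\psi\,e^{i(n'-n)x_+}\big[\nu\Imm(\bar\nu\,\Nx D)+O(|D|)\big],
\]
with the coefficients evaluated at $w=U(t,x)$. This gives the bound for $L_\tau$.

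For $D=Ae^{inx}$ the bracket equals $\frac n2(Ae^{inx}+\nu^2\bar Ae^{-inx})+O(|A|)$. So the $n'$-th Fourier coefficient consists of integrals over the two sheets with the phases
\[
(n'-n)(x_+-x)\qquad\text{and}\qquad (n'-n)x_+-(n+n')x .
\]
On the plus sheet $x_+(U(t,x))=x$, and the first phase vanishes. On the minus sheet the $x$-derivative of $x_+(U(t,x))$ is close to $-1$. Since $n+n'=O(1)$, in the three remaining integrals the derivative of the phase has modulus at least $c\tau$, and its second derivative is $O(\tau)$. One integration by parts shows that these integrals are $O(1/\tau)$. Thus
\[
\big(L_\tau(Ae^{inx})\big)_{n'}=\frac{\tau nA}{4\pi}\Big(\int_{+}\psi\,dx+O(1/\tau)\Big),
\]
where $\int_+$ is taken over the plus sheet.

Finally, $D^0_n/E_{n'}$ has logarithmic derivative $n'^2-n^2+i(n-n')\beta=O(\tau)$. So it is constant up to a factor $1+O(1/\tau)$ for $|\sigma|\le2$, and
\[
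\Gamma_\tau=\frac{nD^0_n(\tau)}{4\pi\tau}\Big(\iint_+\psi\,dx\,d\sigma+O(1/\tau)\Big).
\]
The double integral is bounded below by a positive constant. This proves part 3.
\end{proof}

\section{Two equations: non-existence of an inertial manifold}\label{s4}

We look for the nonlinearity in the form
\begin{equation}\label{F}
F=F_0+\sum_{\tau\in\cT}\zeta_\tau\Psi_\tau,\qquad \zeta=(\zeta_\tau)\in\ell^\infty(\cT;\C).
\end{equation}
By Lemma \ref{LW}, $U$ solves \eqref{eqF} for every $\zeta$. The function $U+D$ is a solution for $t\ge t_0$ if and only if
\begin{equation}\label{eqD}
\Dt D=\Dx D+\beta\Nx D+bD+H(D,\zeta),
\end{equation}
where
\begin{gather*}
H(D,\zeta)=H^0(D)+\sum_\tau\zeta_\tau\Psi_\tau(U+D,\Nx U+\Nx D),\\
H^0(D)=F_0(U+D,\Nx U+\Nx D)-F_0(U,\Nx U)-\beta\Nx D-bD .
\end{gather*}
We first find $D$ and a bounded sequence $\zeta$. After that we show that $\zeta$ decays fast enough for \eqref{F} to be smooth.

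\begin{proposition}\label{Pfix}
For a suitable choice of $\eta\le\frac12$, $t_0$, $\eb$ and $\delta$ there are $\zeta$ with $\|\zeta\|_\infty\le\eta$ and a continuous solution $D$ of \eqref{eqD} on $[t_0,\infty)$ such that $\|D-D^0\|_\cX\le\eta$ and $U(t_0)+D(t_0)$ lies on the graph of $h$.
\end{proposition}

\begin{proof}
\emph{Step 1. The nonlinear terms.} Let $\|D-D^0\|_\cX\le1$, and similarly for $D'$. Then $\|D(t)\|_\Phi\le Ct\mu(t)$, and $\mu(t)\le\delta e^{-(t-t_0)}$. Since $\delta$ is chosen last, we may assume that $|D(t,x)|\le\eb t^{-4}$ and that $\mu(t)$ absorbs any fixed power of $t$ and any constant depending on $t_0$ and $\eb$.

The term $H^0(D)$ consists of $q\bar D$, of terms bounded in $L^2$ by $C\|Z\|_\Phi\|D\|_\Phi$, and of terms quadratic in $D$. Hence $H^0(0)=0$ and
\begin{equation}\label{H0}
\|H^0(D)-H^0(D')\|\le Ct^{-1}\mu(t)\|D-D'\|_\cX .
\end{equation}
Write $\Psi_\tau(U+D,\Nx U+\Nx D)=L_\tau D+\mathcal R_\tau(D)$. By Lemma \ref{LW}, both terms vanish for $|t-\tau|>2\tau^{-2}$. The remainder is quadratic, with constant $C_\eb\tau^{11}$. So $\mathcal R_\tau(0)=0$ and
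\begin{equation}\label{LR}
\|L_\tau D\|\le C\tau^2\mu(t)\|D\|_\cX,\qquad
\|\mathcal R_\tau(D)-\mathcal R_\tau(D')\|\le\tau\mu(t)\|D-D'\|_\cX .
\end{equation}

To meet the condition at $t_0$, put
\[
\xi(D)=h\big(P_N(U+D)(t_0)\big)-h\big(P_NU(t_0)\big).
\]
Let $\mathcal K(D)$ have Fourier coefficients $E_k(t)\xi_k(D)$ on the first $k$-cell for $|k|>N$, and zero otherwise. Since $R_k$ decreases on these cells and $h'(a(t_0))=0$, for small $\eb$ and $\delta$ we have $\mathcal K(0)=0$ and
\begin{equation}\label{K}
\|\mathcal K(D)-\mathcal K(D')\|_\cX\le t_0^{-1}\|D-D'\|_\cX .
\end{equation}

\emph{Step 2. The integral equation.} Define
\[
\mathcal S(D,\zeta)=D^0+\mathcal K(D)+\mathcal GH(D,\zeta).
\]
Between crossing times this function solves the linear equation \eqref{eqD} with the given forcing $H(D,\zeta)$. Its $Q_N$-component at $t_0$ is $\xi(D)$.

We insert \eqref{H0} and \eqref{LR} in \eqref{G3}. The integral of $|t-s|^{-1/2}$ over an interval of length $4\tau^{-2}$ is $O(1/\tau)$, so the control terms contribute $O(\|\zeta\|_\infty)$. Thus, for $\|\zeta\|_\infty,\|\zeta'\|_\infty\le\eta$ and some $C_1\ge1$,
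\begin{equation}\label{S}
\begin{aligned}
\|\mathcal S(D,\zeta)-D^0\|_\cX&\le C_1(t_0^{-1}+\|\zeta\|_\infty),\\
\|\mathcal S(D,\zeta)-\mathcal S(D',\zeta')\|_\cX&\le C_1(t_0^{-1}+\eta)\|D-D'\|_\cX+C_1\|\zeta-\zeta'\|_\infty .
\end{aligned}
\end{equation}

\emph{Step 3. The jumps.} At $\tau\in\cT$ only the $n'$-th coefficient of $\mathcal S$ can jump. Let $t_-<\tau<t_+$ be the anchors of the two adjacent $n'$-cells. The jump is the sum of the jumps of $D^0_{n'}$ and $\mathcal K(D)_{n'}$ and of
\[
-\int_{t_-}^{t_+}\frac{E_{n'}(\tau)}{E_{n'}(s)}H_{n'}(s)\,ds .
\]
We write it as $-\zeta_\tau\Gamma_\tau+\mathcal E_\tau(D,\zeta)$ and estimate $\mathcal E_\tau/\mu(\tau)$ by Lemma \ref{LG}.

By \eqref{D0small}, \eqref{K} and \eqref{H0}, the contributions of $D^0$, $\mathcal K$ and $H^0$ are $O(1/t_0)$, and so are their Lipschitz constants. The same holds for the control terms with $\tau'\ne\tau$, by \eqref{G2}. It also holds for $\zeta_\tau\mathcal R_\tau(D)$, by \eqref{LR}, and for $\zeta_\tau L_\tau(D^0-D^0_ne^{inx})$, by \eqref{D0small}. The only remaining term is $\zeta_\tau L_\tau(D-D^0)$. It is bilinear and contributes $O(|\zeta_\tau|\,\|D-D^0\|_\cX)$.

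Recall that $|\Gamma_\tau|\ge c\mu(\tau)$. So on the set $\|D-D^0\|_\cX\le\eta$, $\|\zeta\|_\infty\le\eta$, the sequence $(\mathcal E_\tau/\Gamma_\tau)$ has norm at most $C(t_0^{-1}+\eta^2)$ and Lipschitz constant at most $C(t_0^{-1}+\eta)$.

\emph{Step 4. The fixed point.} Equip $\cX\times\ell^\infty$ with the norm $\max(\|D\|_\cX,4C_1\|\zeta\|_\infty)$. Choose $\eta$ small and then $t_0$ large. By \eqref{S} and Step 3, the map
\[
(D,\zeta)\mapsto\big(\mathcal S(D,\zeta),\ (\mathcal E_\tau(D,\zeta)/\Gamma_\tau)_{\tau\in\cT}\big)
\]
is a contraction of the closed ball of radius $\eta$ centred at $(D^0,0)$. At its fixed point all jumps vanish, so $D$ is a continuous mild solution of \eqref{eqD}. The equality $Q_ND(t_0)=\xi(D)$ says that $U(t_0)+D(t_0)$ lies on the graph of $h$.
\end{proof}

The estimates of Step 3 also show that, for $\eta$ small and $t_0$ large,
\begin{equation}\label{eff}
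\Big|\int\frac{E_{n'}(\tau)}{E_{n'}(s)}\big(\Psi_\tau(U+D,\Nx U+\Nx D)\big)_{n'}\,ds\Big|\ge|\Gamma_\tau|-C(\eta+t_0^{-1})\mu(\tau)\ge c\mu(\tau).
\end{equation}
We fix the parameters so that this holds. From now on the constants may depend on them.

\begin{proposition}\label{Pflat}
For every $M\in\mathbb N$ we have $|\zeta_\tau|\le C_M\tau^{-M}$.
\end{proposition}

\begin{proof}
Fix $M$ and let $\tau$ be large. For $|t-\tau|\le2l$ the functions $U$ and $U+D$ take values in the region where $F_0=(w-i)p+iw$. Hence on this interval
\begin{equation}\label{hol}
H=\Nx(ZD)+D\Nx D+\zeta_\tau\Psi_\tau(U+D,\Nx U+\Nx D).
\end{equation}
The point is that $\Nx(ZD)$ does not involve $\bar D$. So it can carry the mode $n$ to the mode $n'\approx-n$ only through a long chain of frequencies or through high harmonics of $Z$.

Let $\Pi_j$ be the projector onto the modes with $|k-n|>j\sqrt\tau$. For $0\le j\le M$ put
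\[
\Omega_j=\{t:|t-\tau|\le(2-j/M)l\},\qquad m_j=\sup_{t\in\Omega_j}\|\Pi_jD\|_t .
\]
Then $m_0\le C$. Split $D=\Pi_jD+(1-\Pi_j)D$. The second part contributes to $\Pi_{j+1}(ZD)$ only through modes of $Z$ with $|k|>\sqrt\tau$. By \eqref{U2}, these are $O(\tau^{-M'})$ in $C^1$ for every $M'$. Also $\|D\Nx D\|\le C\tau^2\mu^2$. Therefore, for $0\le j\le M$,
\begin{equation}\label{leak}
\big\|\Pi_{j+1}\big(\Nx(ZD)+D\Nx D\big)\big\|\le C_M(\tau^{-3}m_j+\tau^{-M})\mu(t),\qquad t\in\Omega_j .
\end{equation}

Let $j<M$, $t\in\Omega_{j+1}$ and $k\ne n$. By \eqref{cross}, there is an endpoint $t_*$ of $\Omega_j$ such that $R_k$ increases as we move from $t$ to $t_*$, and $R_k(t)/R_k(t_*)\le e^{-c_M\tau}$. This includes the case $k=n'$, where we take the endpoint on the same side of $\tau$ as $t$. The point $t_*$ lies between $t$ and the anchor, so \eqref{G1} applies to the Duhamel formula for $D_k(t)$ started at $t_*$. Using \eqref{leak}, and estimating the control term as in \eqref{S}, we get
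\[
m_{j+1}\le C_M\big(\tau^{-3}m_j+\tau^{-M}+|\zeta_\tau|\big).
\]
After $M$ steps, $m_M\le C_M(\tau^{-M}+|\zeta_\tau|)$.

Now integrate the equation for the mode $n'$ over $\Omega_M=[\tau-l,\tau+l]$:
\[
\Big[\frac{E_{n'}(\tau)}{E_{n'}(t)}D_{n'}(t)\Big]_{t=\tau-l}^{t=\tau+l}=\int_{\tau-l}^{\tau+l}\frac{E_{n'}(\tau)}{E_{n'}(s)}H_{n'}(s)\,ds .
\]
The left-hand side is $O(e^{-c\tau}\mu(\tau))$ by \eqref{G2}. Since $|n'-n|>(M+1)\sqrt\tau$, the first two terms of \eqref{hol} are covered by \eqref{leak} with $j=M$. The third is bounded below by \eqref{eff}. We obtain
\[
|\zeta_\tau|\le C_M\big(\tau^{-M}+\tau^{-3}|\zeta_\tau|\big),
\]
and the assertion follows for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
It is enough to treat $m=2$, since we can append components with $f=g=0$.

By Proposition \ref{Pflat} and part 2 of Lemma \ref{LW}, the coefficients of the series \eqref{F} converge in every $C^j$. So $F$ is admissible. By Lemma \ref{Lgraph}, both $u^1=U$ and $u^2=U+D$ extend to $(-\infty,t_0]$ as solutions for $F_0$ that stay close to $a$. For small $\eb$ and $\delta$ these extensions avoid all the sets $W_\tau$, so they are also solutions for $F$. After a cut-off outside the disc $|w|\le\frac74$, we obtain a system \eqref{main} with two bounded complete trajectories $u^1$ and $u^2$. They lie on its attractor.

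Since $\|D-D^0\|_\cX\le\frac12$, we have $|D_{n(t)}(t)|\ge\mu(t)/2$. Hence
\begin{equation}\label{final}
\|D(t)\|\le C\mu(t),\qquad \|D(t)\|_\Phi\asymp t\mu(t).
\end{equation}
As $\lambda_{n(t)}=t^2/\pi^2+O(t)$, formula \eqref{mu} gives \eqref{rate}. Distinct solutions of a Lipschitz ODE approach each other at most exponentially, so there is no Lipschitz inertial form.

By \eqref{final}, $D(t)/\|D(t)\|_\Phi$ tends to zero in $L^2$, and therefore weakly in $\Phi$. So $\|\mathcal PD(t)\|_\Phi=o(\|D(t)\|_\Phi)$ for every bounded operator $\mathcal P$ of finite rank. Along $t=2\pi j$ both trajectories converge to the constant function $\frac32$, which thus belongs to $\cA$. Hence \eqref{graph} fails on $\cA$ in every neighbourhood of this point, and $\cA$ lies in no finite-dimensional Lipschitz submanifold.
\end{proof}

\section{Four equations: absence of embeddings beyond the H\"older class}\label{s5}

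This section is independent of the previous three, apart from the conventions at the start of Section \ref{s2}. The unknown is $u=(y,v)\in\C^2$. The component $y$ generates the coefficients of the equation for $v$.

Fix a smooth function $\theta(t)$ with $\theta'>0$, equal to $e^t$ for $t\le0$ and to $\log t$ for $t\ge10$. Put $\kappa(t)=3\cos\theta(t)$. We say that a smooth function $G(t,x,v)$, $2\pi$-periodic in $x$, is \emph{rapidly decaying} if it vanishes for $t\le0$ and each of its derivatives is $O(e^{-Mt})$ for every $M$, uniformly for bounded $v$.

\begin{lemma}\label{Lreal}
Let $G$ be rapidly decaying. There are an admissible $F$ on $\R^4$ and a function $y(t,x)$, bounded in $\Phi$ for $t\in\R$, such that $(y,v)$ solves \eqref{eqF} whenever
\begin{equation}\label{eqv}
\Dt v=\Dx v+i\kappa(t)\Nx v+G(t,x,v).
\end{equation}
\end{lemma}

\begin{proof}
Let $r(\theta)=2-(\theta+2)^{-1}$ and $\varpi(\theta)=\frac14(\theta+2)^{-2}$. The map $(\theta,\xi)\mapsto(r(\theta)+\xi)e^{i\theta}$ is a diffeomorphism of $\{\theta>-1,\ |\xi|<\varpi(\theta)\}$ onto a spiral strip accumulating on the circle $|y|=2$. Choose a smooth $\rho(t)$ with $0<\rho(t)\le\varpi(\theta(t))/4$ which is constant for $t\le0$ and proportional to $e^{-t}$ for $t\ge10$. Set
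\[
y(t,x)=\big(r(\theta(t))+\rho(t)\cos x\big)e^{i\theta(t)} .
\]
With $\xi=\rho\cos x$ we have
\[
\Dt y-\Dx y=\Big(\frac{dr}{d\theta}\theta'+\Big(\frac{\rho'}\rho+1\Big)\xi+i\theta'(r+\xi)\Big)e^{i\theta}.
\]
We regard $t$ as a function of $\theta$. For small $\theta>0$ we have $\theta'=\theta$ and $\rho'=0$, so the right-hand side extends to a smooth function of $(\theta,\xi)$ on the whole strip. For large $\theta$ we have $\theta'=e^{-\theta}$ and $\rho'/\rho=-1$, so all its derivatives are $O(e^{-\theta})$. Cut it off in $\xi/\varpi(\theta)$ and near $\theta=-1$, and extend it by zero. The cut-off costs only powers of $\theta$, so we get a smooth function of $y\in\C$. This defines the equation for $y$.

On this solution $\kappa=3\Ree y/|y|$, which agrees with a smooth function of $y$. It remains to represent $G$. Write
\[
G(t,x,v)=G_0(t,\cos x,v)+G_1(t,\cos x,v)\sin x,
\]
where $G_j(t,z,v)$ are smooth, supported in $|z|\le2$, and have the same decay as $G$. To do so, expand $G$ in a Fourier series and express $\cos kx$ and $\sin kx/\sin x$ as Chebyshev polynomials of $\cos x$. By Markov's inequality their derivatives on $[-1,1]$ grow polynomially in $k$, which gives $G_j$ for $|z|\le1$. Then apply a linear extension operator in $z$ that is bounded in every $C^j$, see \cite{See}.

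Now substitute
\[
t=t(\theta),\qquad \cos x=\xi/\rho,\qquad \sin x=-\rho^{-1}\Ree(e^{-i\theta}\Nx y).
\]
The result is affine in $\Nx y$, and it vanishes for $\theta\le1$ and for $|\xi|\ge2\rho$. The factor $\rho^{-1}$ and each derivative in $y$ cost at most $Ce^{2t}$. Since $G$ is rapidly decaying, the extension by zero is smooth.
\end{proof}

Next we construct a linear equation which has one super-exponentially decaying solution and many that decay at most exponentially.

\begin{lemma}\label{Llin}
There is a rapidly decaying potential $V(t,x)$, vanishing for $t\le1$, such that the equation
\begin{equation}\label{lin}
\Dt v=\Dx v+i\kappa\Nx v+Vv
\end{equation}
and its solution operator $\cU(t):v(0)\mapsto v(t)$ have the following properties.

1. There is a solution $v^*$, equal to $1$ for $t\le1$, with $\|v^*(t)\|_\Phi=O(e^{-Mt})$ for every $M$.

2. For every $n$ there are a real $n$-dimensional space $Y_n$ of smooth functions and $\Lambda_n>0$ such that $\|\cU(t)\varphi\|_\Phi\ge e^{-\Lambda_nt}\|\varphi\|_\Phi$ for all $\varphi\in Y_n$ and all large $t$.
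\end{lemma}

\begin{proof}
For $V=0$ the mode $k$ has decay rate $\lambda_k=k^2+k\kappa$. For $j\ge0$ let $k_j=(-1)^jj$ and $S_j=e^{(j+2)\pi}$. The intervals $[S_j/2,2S_j]$ are disjoint, and on them $(-1)^j\kappa\ge3\cos(\log2)>2$. Hence
\[
\lambda_{k_j}-\lambda_{k_{j+1}}=(2j+1)\big((-1)^j\kappa-1\big)\ge2j+1\qquad\text{on }[S_j/2,2S_j].
\]
Let $v^j=A_j(t)e^{ik_jx}$ be the solutions for $V=0$ with $A_0=1$ and $A_{j+1}(S_j)=A_j(S_j)$. Put $v^*=\sum_j\eta_j(t)v^j$. Here $\eta_j$ rises from $0$ to $1$ on $[S_{j-1}/2,S_{j-1}/2+1]$ and falls to $0$ on $[2S_j-1,2S_j]$, by translates of fixed smooth profiles, and $\eta_0=1$ before its fall.

On each of the two unit intervals at the ends of $[S_j/2,2S_j]$, the function $v^*$ has two terms. The one being switched is smaller than the other by a factor at most $\exp(-(2j+1)(S_j/2-1))$. Define $V=\sum_j\eta_j'v^j/v^*$ on these intervals and $V=0$ elsewhere. Then $v^*$ solves \eqref{lin}. Each derivative of $V$ is bounded there by the above factor times a power of $j+2$, so $V$ is rapidly decaying.

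The continuous function equal to $A_j$ on $[S_{j-1},S_j]$ has logarithmic derivative at most $3j-j^2$ there. It bounds $\|v^*\|_\Phi$ up to a factor $O(\log t)$. This proves part 1.

For part 2, note that every solution satisfies $\|v(t)\|\le Ce^{C(t-T)}\|v(T)\|$ for $t\ge T$, and that
\[
\frac d{dt}\Big(v_k(t)e^{\int_T^t\lambda_k}\Big)=e^{\int_T^t\lambda_k}(Vv)_k .
\]
Since $V$ is rapidly decaying, we can choose $T=T(n)$ so that
\[
\Big(\sum_{k=1}^n\big|v_k(t)e^{\int_T^t\lambda_k}-v_k(T)\big|^2\Big)^{1/2}\le\tfrac14\|v(T)\|,\qquad t\ge T .
\]
The operator $\cU(T)$ has dense range in $L^2$, by backward uniqueness for the adjoint equation \cite[Chapter III, \S6]{Tem}. So there are smooth $\varphi_1,\dots,\varphi_n$ with $\cU(T)\varphi_k$ as close to $e^{ikx}$ as we wish. Let $Y_n$ be their real span. For initial data in $Y_n$, the modes $1,\dots,n$ carry at least half of the norm of $v(T)$. Hence $\|v(t)\|\ge\frac14e^{-(n^2+3n)(t-T)}\|v(T)\|$. All norms on $Y_n$ are equivalent, and part 2 follows.
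\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
\emph{Step 1. A family of solutions.} Let $\varphi(s,x)$ be smooth, periodic in $x$, compactly supported in $s\in\R$ and small in $C^2$. Let $\vartheta(t)$ be smooth, equal to $0$ for $t\le\frac14$ and to $1$ for $t\ge\frac34$. Put
\[
v^{(s)}(t)=sv^*(t)+\vartheta(t)\,\cU(t)\varphi(s,\cdot).
\]
For $0\le t\le1$ we have $v^*=1$, so $s\mapsto\Ree v^{(s)}(t,x)$ is a diffeomorphism of $\R$. Let $s(t,x,\cdot)$ be its inverse. Then every $v^{(s)}$ solves \eqref{eqv} with the rapidly decaying function
\[
G(t,x,v)=V(t,x)v+\vartheta'(t)\big(\cU(t)\varphi(s,\cdot)\big)(x)\Big|_{s=s(t,x,\Ree v)} .
\]
Apply Lemma \ref{Lreal}, and cut off the resulting system outside a ball containing the set $\{|y|\le3,\ |v|\le\sup|v^*|+1\}$. We get a system \eqref{main} with $m=4$. For $s\in[0,1]$, its attractor contains the point $(y(t),v^{(s)}(t))$ provided that
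\begin{equation}\label{stay}
\|\cU(t')\varphi(s,\cdot)\|_{L^\infty}\le1\qquad\text{for }0\le t'\le t .
\end{equation}

\emph{Step 2. The choice of $\varphi$.} Fix $n\ge2$. Increase $\Lambda=\Lambda_n$ so that also $\|\cU(t)\|_{\Phi\to\Phi}\le Ce^{\Lambda t}$. For a large time $t_n$ set
\[
\varrho=e^{-6\Lambda t_n},\qquad K=\big\lfloor\varrho^{-1/(2n^2+2)}\big\rfloor .
\]
Let $o_1,\dots,o_n$ be an orthonormal basis of $\cU(t_n)Y_n$ for the real inner product of $\Phi$. Consider the $K^n$ grid points
\[
\gamma=\varrho\sum_{j=1}^nm_jo_j,\qquad m_j\in\{1,\dots,K\}.
\]
Their preimages $\varphi_\gamma\in Y_n$ under $\cU(t_n)$ have $C^n$-norms at most $C_nK\varrho e^{\Lambda t_n}$.

Assign to them $K^n$ equally spaced points $s_\gamma\in(2^{-n},2^{1-n})$. Using disjoint bump functions in $s$ of width comparable to $2^{-n}K^{-n}$, we obtain a smooth $\varphi^n(s,x)$, supported in this interval, with $\varphi^n(s_\gamma,\cdot)=\varphi_\gamma$ and
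\[
\|\varphi^n\|_{C^n}\le C_nK^{n^2+1}\varrho e^{\Lambda t_n}\le C_ne^{-2\Lambda t_n}.
\]
We take $t_n$ so large that this norm is at most $2^{-n}c$, with $c$ small, that \eqref{stay} holds for $s=s_\gamma$ and $t=t_n$, and that
\begin{equation}\label{choice}
K\ge n,\qquad \|v^*(t_n)\|_\Phi\le\frac\varrho4,\qquad \omega(2\sqrt nK\varrho)\le K^2\varrho,\qquad \omega(\varrho/K)\le\frac\varrho n .
\end{equation}
The second condition can be met by part 1 of Lemma \ref{Llin}. The last two can be met because $K$ is comparable to a fixed negative power of $\varrho$ and $\omega(s)=O(s^\alpha)$ for all $\alpha<1$. The sum $\varphi=\sum_n\varphi^n$ is smooth and small in $C^2$, as Step 1 requires.

\emph{Step 3. Counting.} For each $n$, the attractor contains the $K^n$ points $(y(t_n),s_\gamma v^*(t_n)+\gamma)$. Their mutual distances lie between $\varrho/2$ and $2\sqrt nK\varrho$. Finite Assouad dimension would give $K^n\le C(\sqrt nK)^{L}$ with fixed $C$ and $L$. This is impossible for large $n$, since $K\ge n$.

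Suppose that $I:\cA\to\R^L$ satisfies \eqref{biomega}, and let $n>2C$. By \eqref{choice}, the images of these points lie in a ball of radius $CK^2\varrho$. They are also $\varrho/K$-separated, for otherwise two of the points would be at distance at most $C\varrho/n<\varrho/2$. Comparing volumes gives
\[
K^n\le(1+2CK^3)^L,
\]
which is again impossible for large $n$.
\end{proof}

\section{Concluding remarks}\label{s6}

\subsection{Relation to Floquet theory}
The example in \cite{KZ2} rests on a time-periodic linear system without Floquet solutions. Theorem \ref{Th1} has a different mechanism. Both trajectories approach the limit cycle $\frac32e^{it}$ at an algebraic rate. All control terms vanish to infinite order on this cycle. So the linearization along it is diagonal in the Fourier basis and has a complete system of Floquet solutions, with multipliers $e^{-2\pi k(k-1)}$. Thus the attractor can fail to be a Lipschitz graph in every neighbourhood of a cycle whose Floquet exponents have arbitrarily large gaps.

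\subsection{Mixed boundary conditions}
As observed in \cite[Section 6.2]{KZ2}, the even and odd parts of a periodic solution solve a system of twice the size on an interval, with Neumann conditions for one half of the components and Dirichlet conditions for the other. Applied to Theorem \ref{Th1}, this gives such a mixed problem without an IM with four equations in place of sixteen.

\subsection{An open question}
For $m=1$ the attractor is bi-Lipschitz embeddable in a Euclidean space, and for $m\ge4$ it need not be, by Theorem \ref{Th2}. For $m=2,3$ we have excluded Lipschitz submanifolds and Lipschitz inertial forms, but not bi-Lipschitz embeddings that ignore the dynamics. The proof of Theorem \ref{Th2} needs a whole curve of trajectories that merge super-exponentially, whereas Section \ref{s4} produces one pair. We do not know whether Theorem \ref{Th2} holds for $m=2$ or $m=3$.

\begin{thebibliography}{99}

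\bibitem{EKZ} A. Eden, V. Kalantarov and S. Zelik, \emph{Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors}, Russian Math. Surveys \textbf{68} (2013), 199--226; arXiv:1108.0217.

\bibitem{FST} C. Foias, G. Sell and R. Temam, \emph{Inertial manifolds for nonlinear evolutionary equations}, J. Differential Equations \textbf{73} (1988), 309--353.

\bibitem{FR} P. Friz and J. Robinson, \emph{Smooth attractors have zero ``thickness''}, J. Math. Anal. Appl. \textbf{240} (1999), 37--46.

\bibitem{HK} B. Hunt and V. Kaloshin, \emph{Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces}, Nonlinearity \textbf{12} (1999), 1263--1275.

\bibitem{KZ1} A. Kostianko and S. Zelik, \emph{Inertial manifolds for 1D reaction-diffusion-advection systems. Part I: Dirichlet and Neumann boundary conditions}, Commun. Pure Appl. Anal. \textbf{16} (2017); arXiv:1602.00301.

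\bibitem{KZ2} A. Kostianko and S. Zelik, \emph{Inertial manifolds for 1D reaction-diffusion-advection systems. Part II: periodic boundary conditions}, Commun. Pure Appl. Anal. \textbf{17} (2018); arXiv:1702.08559.

\bibitem{KLP} S. Krymskii, A. Logunov and F. Pagano, \emph{Eigenfunctions with double exponential rate of localization}, arXiv:2501.15354.

\bibitem{Kuk} I. Kukavica, \emph{Inertial manifolds for second-order parabolic equations in one space dimension}, arXiv:2611.39185.

\bibitem{Mesh} V. Meshkov, \emph{On the possible rate of decay at infinity of solutions of second order partial differential equations}, Math. USSR-Sb. \textbf{72} (1992), 343--361.

\bibitem{Plis} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. \textbf{11} (1963), 95--100.

\bibitem{R00} A. Romanov, \emph{Finite-dimensional limiting dynamics for dissipative parabolic equations}, Sb. Math. \textbf{191} (2000), 415--429.

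\bibitem{R21} A. Romanov, \emph{Final dynamics of systems of nonlinear parabolic equations on the circle}, AIMS Math. \textbf{6} (2021), 13407--13422.

\bibitem{See} R. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\bibitem{Tem} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
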